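\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,mathtools,esint}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Carl}{\mathcal{C}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

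\title[Oseen--Frank minimizers in Lipschitz domains]
{Boundary Regularity for Oseen--Frank Minimizers in Lipschitz Domains
with Continuous or VMO Anchoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and let
$g\in H^{1/2}(\partial\Omega;\Sph^2)$ have vanishing mean oscillation. We
prove that, for all positive splay, twist, and bend constants, every
Oseen--Frank minimizer with trace $g$ is real analytic in an open boundary
collar whose width does not depend on the minimizer, and that it approaches
the local averages of $g$ uniformly at the boundary. The last property holds
only if $g$ has vanishing mean oscillation. In particular, continuous data are
attained continuously. The method also covers the non-local energy of a
nematic in an electric field, the case of Lin and Liu's boundary-regularity
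question left open by Dai, Fu, Wang, and Wang.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Variational setting}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain. Thus there are $L\geq1$
and $r_0>0$ such that, in each ball $B_{r_0}(\xi)$ with $\xi\in\partial\Omega$,
the domain agrees after a rigid motion with the region above the graph of an
$L$-Lipschitz function. In the theory of Oseen~\cite{Oseen} and
Frank~\cite{Frank}, a nematic filling $\Omega$ is a map $n:\Omega\to\Sph^2$
with energy
\begin{align*}
E_{\mathrm{OF}}(n)=\frac12\int_\Omega\Bigl\{&k_1(\dv n)^2+k_2(n\cdot\curl n)^2
+k_3|n\times\curl n|^2\\
&+(k_2+k_4)\bigl[\tr((\nabla n)^2)-(\dv n)^2\bigr]\Bigr\}\dd x,
\end{align*}
where $k_1,k_2,k_3>0$. For $g\in H^{1/2}(\partial\Omega;\Sph^2)$ we study
minimizers in the class
\[
\mathcal A_g:=\{n\in H^1(\Omega;\Sph^2):n=g\text{ on }\partial\Omega\}.
\]
The integral of the square bracket is constant on $\mathcal A_g$. With
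$\alpha:=\min\{k_1,k_2,k_3\}$, we may therefore replace $E_{\mathrm{OF}}$ by
$E(n;\Omega):=\int_\Omega W(n,\nabla n)\dd x$, where
\begin{align*}
2W(z,P)=A(z)[P,P]:={}&\alpha|P|^2+(k_1-\alpha)(\tr P)^2\\
&+(k_2-\alpha)(z\cdot\curl P)^2+(k_3-\alpha)|z\times\curl P|^2 .
\end{align*}
The symmetric form $A(z)$ is positive definite and polynomial in $z$. The
energy is invariant under simultaneous rotations of the domain and the target.

Write $d(x):=\dist(x,\partial\Omega)$ and
$\Omega_\rho:=\{x\in\Omega:d(x)<\rho\}$. For $x\in\Omega$, let $g_x$ be the
mean of $g$ over $\partial\Omega\cap B_{4Ld(x)}(x)$. Set
\[
\omega_g(r):=\sup_{\xi\in\partial\Omega,\ s\leq r}\ \inf_{c\in\R^3}
\Bigl(\fint_{\partial\Omega\cap B_s(\xi)}|g-c|^2\dd\mathcal H^2\Bigr)^{1/2}.
\]
The datum has \emph{vanishing mean oscillation}, $g\in\VMO$, if
$\omega_g(r)\to0$ as $r\to0$. This class contains all continuous maps and all
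maps in $W^{s,p}(\partial\Omega)$ with $0<s\leq1$ and $sp\geq2$.

\subsection{Previous results and the rough boundary problem}

For $k_1=k_2=k_3$, minimizers are harmonic maps. Schoen and
Uhlenbeck~\cite{SU} proved that they are regular near a smooth boundary carrying
smooth data. Almgren and Lieb~\cite{AL} treated data in $H^1(\partial\Omega)$.
Mazowiecka, Mi\'skiewicz, and Schikorra~\cite{MMS} reached data in $W^{s,p}$
with $s>\frac12$ and $sp\geq2$ on smooth domains. The last two works also bound
the number of singularities. All three rely on the monotonicity formula.

For general Frank constants no such formula is known. Hardt, Kinderlehrer, and
Lin~\cite{HKL86,HKL88} proved existence and partial regularity, and Lin and
Liu~\cite{LinLiu} asked in their Problem~(c) whether minimizers are smooth near
the boundary. Dai, Fu, Wang, and Wang~\cite{DFWW} recently proved this for
smooth $\Omega$ and smooth $g$, allowing chirality and a prescribed magnetic
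field. They left open the coupling with an electric potential, which is
Problem~4 in~\cite{LinLiu}.

We remove the smoothness assumptions on both the domain and the datum.

\begin{theorem}[Boundary regularity for rough anchoring]\label{thm:main}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, let $k_1,k_2,k_3>0$ and
$g\in H^{1/2}(\partial\Omega;\Sph^2)$, and let $n$ minimize $E_{\mathrm{OF}}$
in $\mathcal A_g$.
\begin{enumerate}[label=$(\arabic*)$]
\item Suppose that $g\in\VMO$. For each $\eta>0$ there is $\rho>0$, depending
only on $\eta,k_1,k_2,k_3,L,r_0$, and $\omega_g$, such that $n$ is real
analytic in $\Omega_\rho$ and
\[
|n(x)-g_x|\leq\eta\quad\text{for all }x\in\Omega_\rho .
\]
\item If $g$ is continuous at a point $\xi\in\partial\Omega$, then $n$ is real
analytic in $\Omega\cap B_\rho(\xi)$ for some $\rho>0$, and $n(x)\to g(\xi)$ as
$x\to\xi$. If $g$ is continuous everywhere, then
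$n\in C(\overline{\Omega_\rho};\Sph^2)$ for some $\rho>0$.
\item Conversely, if $n$ is continuous in some $\Omega_\rho$ and
$|n(x)-g_x|\to0$ uniformly as $d(x)\to0$, then $g\in\VMO$.
\end{enumerate}
\end{theorem}

The Lipschitz constant is arbitrary, so polyhedral cells with re-entrant
corners are included. To our knowledge, the theorem is new even for
$k_1=k_2=k_3$.

\begin{remark}
Some condition on the domain is needed. If $k_1=k_2=k_3$ and $\vartheta$ is
harmonic with values in $(0,\pi)$, then $(\cos\vartheta,\sin\vartheta,0)$ is a
minimizer, because $|\nabla n|\geq|\nabla\arccos n_1|$ for every competitor.
At the tip of a Lebesgue spine, $\vartheta$ may be discontinuous although its
boundary values are Lipschitz.
\end{remark}

We next add external fields. We use the standard dielectric model with a
prescribed boundary potential, as in~\cite{HKL86,DSZ}. Let
$\epsilon_\perp,\epsilon_\parallel>0$ and
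$\mathsf e(z):=\epsilon_\perp I+(\epsilon_\parallel-\epsilon_\perp)z\otimes z$.
Fix a Lipschitz function $\Psi_0$ on $\overline\Omega$, and let
$\Psi_n\in\Psi_0+H^1_0(\Omega)$ solve the Maxwell equation
$\dv(\mathsf e(n)\nabla\Psi_n)=0$. For $q_0\in\R$ and
$\mathcal V\in C(\overline\Omega\times\Sph^2)$, define
\[
\mathcal E(n):=E_{\mathrm{OF}}(n)
+\int_\Omega\bigl\{k_2q_0\,n\cdot\curl n+\mathcal V(x,n)\bigr\}\dd x
-\frac12\int_\Omega\mathsf e(n)\nabla\Psi_n\cdot\nabla\Psi_n\dd x .
\]

\begin{corollary}[Chirality, magnetic fields, and electric fields]
\label{cor:fields}
Theorem~\ref{thm:main} holds for minimizers of $\mathcal E$ in $\mathcal A_g$,
with ``locally H\"older continuous'' in place of ``real analytic'', and with
$\rho$ depending also on $\Omega$ and the field data. If $\partial\Omega$, $g$,
$\mathcal V$, and $\Psi_0$ are smooth, then
$n,\Psi_n\in C^\infty(\overline{\Omega_\rho})$ for some $\rho>0$.
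\end{corollary}

The last assertion contains the theorem of~\cite{DFWW} and answers the boundary
question of Lin and Liu for the electric model. Their question whether interior
singularities are isolated is not answered here.

\subsection{Strategy of the proof}

Two difficulties arise. The first is that the scale-invariant energy need not
be bounded at the boundary, even when $g$ is continuous. Hence $n$ itself
cannot be blown up. We construct instead an exact solution $v$ of the
Euler--Lagrange system which has the same trace as $n$ near a given boundary
point and for which $d\,|\nabla v|$ is small. This \emph{boundary layer}
carries the excess energy. Hardy's inequality makes the energy relative to $v$
coercive. As a result $n-v$ satisfies a universal density bound, and its
blow-ups are, up to an additive constant, minimizers above a Lipschitz graph
with constant trace.

The layer is obtained by iteration in Carleson norms, as in the small-data
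theory of Diebou Yomgne and Koch~\cite{DK} for harmonic maps. In our case the
principal part is a system depending on the solution, and the boundary is
Lipschitz. Linear systems with small Carleson coefficients were studied
in~\cite{DHM} for small Lipschitz constants. We prove the estimate that we need
for every Lipschitz constant, using an integration by parts that goes back to
Dahlberg~\cite{Dahlberg}.

The second difficulty is to show that the blow-ups are constant. Here we follow
the scheme introduced in~\cite{DFWW} for the half-space: a one-sided inner
variation, a blow-down, and analytic continuation. In that paper the boundary
stress is identified on a patch where the map is $C^1$ up to the boundary. A
Lipschitz graph need not contain such a patch. We combine the one-sided
variation with an outer variation in the strip that it opens. This gives a
Rellich inequality, which places the conormal derivative in $L^2$ of the whole
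graph. In dimension three such a function disappears under blow-down.

\section{Linear systems above a Lipschitz graph}

\subsection{Geometric setting and terminology}

Let $\varphi:\R^2\to\R$ be $L$-Lipschitz, and put
\[
t(x):=x_3-\varphi(x'),\quad D:=\{t>0\},\quad\Gamma:=\partial D,\quad
x^*:=x-2t(x)e_3 .
\]
In $D$ we have $t/(2L)\leq\dist(\cdot,\Gamma)\leq t$. The reflection
$x\mapsto x^*$ is bi-Lipschitz and preserves volume. Functions on $\Gamma$ are
regarded as functions of $x'\in\R^2$. For a disk
$\Delta_r=\Delta_r(\xi')\subset\R^2$, the \emph{box} with base $\Delta_r$ is
\[
T_r:=\{x:x'\in\Delta_r,\ 0<t(x)<r\}.
\]
Boxes are Lipschitz domains whose character depends only on $L$. For $x\in D$
let $B^x:=B_{t(x)/(8L)}(x)$; on $2B^x$ the function $t$ is comparable to
$t(x)$. We write $h_\Delta$ for the mean of $h$ over a disk $\Delta$, and
\[
h_{(x)}:=h_{\Delta_{t(x)}(x')},\qquad
\|h\|_{\BMO}:=\sup_\Delta\Bigl(\fint_\Delta|h-h_\Delta|^2\Bigr)^{1/2}.
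\]
The space $\dot H^1$ consists of the $L^6$ functions with gradient in $L^2$.
Their traces lie in $L^4(\R^2)$. We use Hardy's inequalities on vertical lines:
\begin{equation}\label{eq:hardy}
\|w/t\|_{L^2(D)}\leq2\|\partial_3w\|_{L^2(D)}\ \text{ if }w|_\Gamma=0,\qquad
\Bigl\|\int_0^\infty f(\cdot+se_3)\dd s\Bigr\|_{L^2(D)}\leq2\|tf\|_{L^2(D)} .
\end{equation}
The nontangential maximal function and the Carleson norm are
\[
NV(\xi'):=\sup\{|V(x)|:x\in D,\ |x'-\xi'|<t(x)\},\qquad
\|f\|_\Carl:=\sup_{T_r}r^{-2}\int_{T_r}|f| .
\]
Carleson's inequality states that
\begin{equation}\label{eq:carleson}
\int_D|fV|\leq C\|f\|_\Carl\int_{\R^2}NV\dd\xi' .
\end{equation}
It holds also in a box $G$, with the nontangential maximal function $N_G$
of~$G$.

A symmetric bilinear form $a$ on $\R^{m\times3}$, $m\in\{2,3\}$, is called
\emph{elliptic} if $\lambda|X|^2\leq a[X,X]\leq\Lambda|X|^2$. Here
$\lambda\leq1\leq\Lambda$ are fixed in terms of the Frank constants. Unless
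stated otherwise, constants depend only on the Frank constants, on $L$, and on
the exponent $\gamma$ of Definition~\ref{def:almost}.

\subsection{Known estimates and boundary decay}

We use three known results. In the first two, $a$ is a constant elliptic form.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If $G$ is a box and $y\in H^1(G)$ solves $\dv(a\nabla y)=0$,
then
\begin{gather*}
\|N_Gy\|_{L^2(\partial G)}^2+\int_G\dist(x,\partial G)|\nabla y|^2\dd x
\leq C\|y\|_{L^2(\partial G)}^2,\\
\|N_G\nabla y\|_{L^2(\partial G)}\leq C\|\nabla_{\tan}y\|_{L^2(\partial G)},
\end{gather*}
the second estimate holding whenever the trace belongs to $H^1(\partial G)$.
See~\cite{DKV,Gao,KS} for the maximal functions and~\cite{DKPV} for the area
integral.

\item\label{F2} Let $f\in L^2(\Delta_2)$, and let $S\in\dot H^1(\R^3)$ be its
single layer potential, so that
\[
\int_{\R^3}a[\nabla S,\nabla\psi]=\int_{\Delta_2}f\cdot\psi|_\Gamma\dd x'
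\quad\text{for all }\psi\in\dot H^1(\R^3).
\]
Then both $V(x)=\nabla S(x)$ and $V(x)=(\nabla S)(x^*)$ satisfy
\[
\|NV\|_{L^2(\R^2)}+\|t^{1/2}\nabla V\|_{L^2(T_3)}\leq C\|f\|_{L^2}.
\]
This is the theorem of Coifman, McIntosh, and Meyer~\cite{CMM}, together with
the area integral estimate~\cite{DKPV} in $T_4$ and in its reflection.

\item\label{F3} Let $y$ be a continuous $H^1$ weak solution of
$\dv(a(y)\nabla y)=f(x,y,\nabla y)$, where $a$ is smooth, symmetric, and
positive definite, and $f$ is smooth with $|f|\leq C(1+|\nabla y|^2)$. Then $y$
is smooth. It is smooth up to any smooth part of the boundary on which it is
continuous and has smooth Dirichlet data. It is analytic in the interior if $a$
and $f$ are analytic. See~\cite[Chapter~VI]{Giaquinta} and
\cite{Grotowski,Morrey}.
\end{enumerate}

The following consequence of \ref{F1} is special to dimension three;
compare~\cite{DahlbergKenig}.

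\begin{lemma}[Boundary decay]\label{lem:decay}
There is $\beta\in(0,1)$ with the following property. If $a$ is a constant
elliptic form and $y\in H^1(T_r)$ solves $\dv(a\nabla y)=0$ and vanishes on the
base, then for concentric boxes
\[
\fint_{T_\rho}|y|^2\leq C\Bigl(\frac\rho r\Bigr)^{2\beta}\fint_{T_r}|y|^2,
\qquad0<\rho\leq r .
\]
\end{lemma}

\begin{proof}
Place the center of the base at $0\in\Gamma$, and set
$I(\rho):=\int_{T_\rho}|x|^{-1}|\nabla y|^2\dd x$. The measure $|x|^{-1}\dd x$
gives mass at most $Cs^2$ to every ball of radius $s$. If $2\rho\leq r$,
Carleson's inequality in $T_s$ and \ref{F1} therefore give
$I(\rho)\leq C\int_{\partial T_s\setminus\Gamma}|\nabla y|^2$ for almost every
$s\in(\rho,2\rho)$. Averaging in $s$, we find
\[
I(\rho)\leq\frac C\rho\int_{T_{2\rho}\setminus T_\rho}|\nabla y|^2
\leq C\bigl(I(2\rho)-I(\rho)\bigr).
\]
Hence $I(\rho)\leq C(\rho/r)^{2\beta}I(r/4)$ for $\rho\leq r/4$. The first
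inequality in the display and Caccioppoli's inequality give
$I(r/4)\leq C\fint_{T_r}|y|^2$. Finally,
$\fint_{T_\rho}|y|^2\leq CI(\rho)$ by Poincar\'e's inequality on vertical
segments.
\end{proof}

\subsection{Carleson norms}

For a scalar or tensor field $P$ on $D$, define
\begin{align*}
[P]_\infty&:=\sup_{x\in D}\bigl(t(x)|P(x)|+t(x)^{3/2}[P]_{C^{1/2}(B^x)}\bigr),\\
[P]_2&:=\bigl\|t|P|^2\bigr\|_\Carl^{1/2},\\
[P]_*&:=\inf\bigl\{[Z]_2+\|F\|_\Carl:P=\dv(tZ)+F\text{ in }\mathcal D'(D)\bigr\},
\end{align*}
where the decomposition is made for each component of $P$. Let
\[
\|P\|_Y:=[P]_\infty+[P]_2+[P]_* .
\]
These quantities scale like the gradient of a bounded function. We call
$b\in C^1(D)$ a \emph{multiplier of size $K$} if
$\|b\|_\infty+\|t\nabla b\|_\infty+[\nabla b]_2\leq K$. The identity
$b\dv(tZ)=\dv(tbZ)-tZ\cdot\nabla b$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:mult}
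[bP]_*\leq CK[P]_*,\qquad\|bP\|_Y\leq CK\|P\|_Y .
\end{equation}
For a box $T=T_3$ of radius three, put
$\|V\|_T:=\|N(\mathbf 1_TV)\|_{L^2(\R^2)}+\|t^{1/2}\nabla V\|_{L^2(T)}$.

\begin{lemma}[Bilinear estimate]\label{lem:pair}
Let $P\in L^2(D)$, let $b\in C^1(D)$ be bounded, and let $V$ be locally
Lipschitz in $D$ and zero outside $T$, with $\|V\|_T<\infty$. Then
\[
\|t^{1/2}bP\|_{L^2(T)}\leq C[P]_2\|b\|_T,\qquad
\Bigl|\int_DbPV\Bigr|\leq C[P]_*\|b\|_T\|V\|_T .
\]
\end{lemma}

\begin{proof}
The first estimate is \eqref{eq:carleson}. For the second, suppose first that
$V$ vanishes near $\Gamma$. If $P=\dv(tZ)+F$, then
\[
\int_DbPV=-\int_DtZ\cdot(b\nabla V+V\nabla b)+\int_DFbV .
\]
Apply Cauchy--Schwarz to the first integral, and then \eqref{eq:carleson} with
the densities $t|Z|^2$ and $|F|$. In general, multiply $V$ by $\chi(t/\tau)$,
where $\chi$ is smooth, $\chi=0$ on $[0,1]$, and $\chi=1$ on $[2,\infty)$.
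Since $[\nabla(\chi(t/\tau))]_2\leq C$, this increases $\|V\|_T$ by at most a
fixed factor. The products converge to $V$ in $L^2$ as $\tau\to0$.
\end{proof}

For $y\in\dot H^1(D)$ with trace $h$, let
\[
\|y\|_X:=\|\nabla y\|_Y+\|h\|_{\BMO}+\sup_{x\in D}|y(x)-h_{(x)}| .
\]
If $T$ is a box with base $\Delta=\Delta_r$, then
$N(\mathbf 1_T(y-h_\Delta))$ is supported in $2\Delta$. It is bounded by
$\|y\|_X$ plus a multiple of the Hardy--Littlewood maximal function of
$(h-h_\Delta)\mathbf 1_{2\Delta}$. Consequently,
\begin{equation}\label{eq:Nosc}
\|N(\mathbf 1_T(y-h_\Delta))\|_{L^2}\leq Cr\|y\|_X .
\end{equation}

We also need the regularized distance of~\cite{Dahlberg,DKPV}. Let $\varphi_s$
be the mollification of $\varphi$ at scale $s$, and define
$\delta\in C^\infty(D)$ by $x_3=K\delta+\varphi_\delta(x')$, with $K=K(L)$
large. Then $\delta$ is comparable to $t$, and $|\nabla\delta|$ is comparable
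to $1$. Moreover, $\nabla\delta$ is a multiplier of size $C$. Indeed, the
second derivatives of $(x',s)\mapsto\varphi_s(x')$ are $s^{-1}$ times
convolutions of $\nabla\varphi\in L^\infty$ with mean-zero kernels at scale
$s$, so the Carleson bound follows from Plancherel's theorem.

\subsection{The Dirichlet problem with BMO data}

\begin{proposition}[Linear estimate]\label{prop:linear}
There is $\eps_0\in(0,1)$ with the following property. Let $a\in C^1(D)$ be a
field of elliptic forms with $\|t\nabla a\|_\infty+[\nabla a]_2\leq\eps_0$.
Suppose that for each box $T$ of radius $r$ there is a constant elliptic form
$a_T$ with
\[
\|N(\mathbf 1_T(a-a_T))\|_{L^2}\leq\eps_0r .
\]
If $P\in L^2(D)$, and if $y\in\dot H^1(D)$ has trace $h$ and solves
$\dv(a\nabla y)=\dv P$, then
\begin{equation}\label{eq:linear}
\|y\|_X\leq C\bigl(\|h\|_{\BMO}+\|P\|_Y\bigr).
\end{equation}
\end{proposition}

\begin{proof}
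Put $M:=\|h\|_{\BMO}+\|P\|_Y+\eps_0\|\nabla y\|_Y$, omitting the last term if
$a$ is constant. In Steps 1--3 we assume $M<\infty$ and prove
$\|y\|_X\leq CM$.

\medskip\noindent
\emph{Step 1: a local particular solution.}
Consider concentric boxes, and let $T=T_3$, $a_0:=a_T$, and
$P':=P+(a_0-a)\nabla y$. Then $\dv(a_0\nabla y)=\dv P'$. Since
$\|a-a_0\|_T\leq C\eps_0$ and $\|1\|_T\leq C$, Lemma~\ref{lem:pair} gives
\begin{equation}\label{eq:Pprime}
\|t^{1/2}P'\|_{L^2(T)}\leq CM,\qquad
\Bigl|\int_DP'\cdot V\Bigr|\leq CM\|V\|_T
\end{equation}
for every $V$ as in that lemma. Let $\chi$ be a Lipschitz cutoff on $D$, equal
to $1$ on $T_2$ and to $0$ outside $T_3$. Define $\widetilde P$ on $\R^3$ by
odd reflection:
\[
\widetilde P(x):=(\chi P')(x),\qquad
\widetilde P(x^*):=-(\chi P')(x),\qquad x\in D .
\]
Let $\psi\in\dot H^1(\R^3)$ solve $\dv(a_0\nabla\psi)=\dv\widetilde P$. We
claim that
\begin{equation}\label{eq:psi}
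\|\psi\|_{L^2(\R^3)}+\|t^{1/2}\nabla\psi\|_{L^2(D)}
+\|\psi|_\Gamma\|_{L^2(\Delta_2)}\leq CM .
\end{equation}

For the first term, let $Z(x):=-\int_0^\infty(\chi P')(x+se_3)\dd s$ in $D$,
extended by even reflection. Then $\widetilde P=\partial_3Z$ in $\R^3$, and
$\|Z\|_{L^2}\leq CM$ by \eqref{eq:hardy} and \eqref{eq:Pprime}. The map
$Z\mapsto\psi$ is a bounded Fourier multiplier, so $\|\psi\|_{L^2}\leq CM$.

For the second term, let $\mathbf K$ be the fundamental matrix of $a_0$. It is
smooth away from the origin and homogeneous of degree $-1$. Cover $D$ by balls
$\frac12B^{x_i}$ such that the balls $B^{x_i}$ have bounded overlap. For fixed
$i$, the part of $\chi P'$ in $B^{x_i}$, together with its reflection,
contributes to $\nabla\psi$ a field of $L^2$ norm at most
$C\|\chi P'\|_{L^2(B^{x_i})}$. If $x\in\frac12B^{x_i}$ and
$z\in D\setminus B^{x_i}$, then both $|x-z|$ and $|x-z^*|$ are at least
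$c\varrho$, where $\varrho:=|x'-z'|+t(x)+t(z)$. Hence
\[
|\nabla^2\mathbf K(x-z)-\nabla^2\mathbf K(x-z^*)|\leq Ct(z)\varrho^{-4}.
\]
This follows from the mean value theorem when $t(z)/\varrho$ is small, and from
$|\nabla^2\mathbf K(x)|\leq C|x|^{-3}$ otherwise. Therefore
\[
\int_Dt|\nabla\psi|^2\leq C\int_Dt|\chi P'|^2
+C\int_D\Bigl(\int_D\frac{t(x)^{1/2}t(z)^{1/2}}{\varrho^4}\,
t(z)^{1/2}|\chi P'(z)|\dd z\Bigr)^2\dd x .
\]
The kernel is symmetric, and its integral in $z$ is at most
$Ct(x)^{1/2}\int_0^\infty s^{1/2}(s+t(x))^{-2}\dd s=C$. By Schur's test and
\eqref{eq:Pprime}, the right-hand side is at most $CM^2$.

For the third term, take $f$ and $S$ as in \ref{F2}, for the form $a_0$. Then
\[
\int_{\Delta_2}f\cdot\psi|_\Gamma\dd x'=\int_{\R^3}\widetilde P\cdot\nabla S
=\int_DP'(x)\cdot\chi(x)\bigl(\nabla S(x)-(\nabla S)(x^*)\bigr)\dd x .
\]
By \eqref{eq:Pprime} and \ref{F2}, this is at most $CM\|f\|_{L^2}$. The claim
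\eqref{eq:psi} follows.

\medskip\noindent
\emph{Step 2: oscillation and square function.}
Let $U(r):=(\fint_{T_r}|y-h_{\Delta_r}|^2)^{1/2}$ and
$y_0:=y-h_{\Delta_2}-\psi$. Then $\dv(a_0\nabla y_0)=0$ in $T_2$, and
\[
\|y_0\|_{L^2(T_2)}\leq C(U(2)+M),\qquad\|y_0|_\Gamma\|_{L^2(\Delta_2)}\leq CM .
\]
Choose $s\in(1,2)$ with $\|y_0\|_{L^2(\partial T_s)}\leq C(U(2)+M)$. From
\ref{F1} and \eqref{eq:psi} we obtain
\begin{equation}\label{eq:square}
\int_{T_{1/2}}t|\nabla y|^2\leq C(U(2)+M)^2 .
\end{equation}
Let $\chi_1$ be a Lipschitz cutoff equal to $1$ on $T_{1/2}$ and to $0$ outside
$T_1$. Let $y_1$ solve $\dv(a_0\nabla y_1)=0$ in $T_s$ with boundary values
$\chi_1y_0$. These values are supported in the base, so \ref{F1} gives
$\|y_1\|_{L^2(T_s)}\leq CM$. The difference $y_0-y_1$ vanishes on
$\Delta_{1/2}$, and Lemma~\ref{lem:decay} applies to it. Since
$|h_{\Delta_\theta}-h_{\Delta_2}|\leq C_\theta M$, it follows that
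\[
U(\theta)\leq C\theta^\beta U(2)+C_\theta M,\qquad0<\theta<\tfrac12 .
\]
Fix $\theta$ with $C\theta^\beta\leq\frac12$. The hypotheses are scale
invariant, so $U(\theta r)\leq\frac12U(2r)+CM$ for every $r$ and every center.
Also $U(r)\to0$ as $r\to\infty$, because $y\in L^6$ and $h\in L^4$. Iteration
from large scales gives $U(r)\leq CM$ for all boxes.

The rescaled form of \eqref{eq:square} now gives $[\nabla y]_2\leq CM$. The
interior Schauder estimate in $2B^x$, which lies in the box with base
$\Delta_{2t(x)}(x')$, gives
\[
\sup_{x\in D}|y(x)-h_{(x)}|+[\nabla y]_\infty\leq CM .
\]

\medskip\noindent
\emph{Step 3: divergence structure of the gradient.}
Write $\sigma:=a\nabla y-P$, with columns $\sigma_i$, and sum over repeated
indices. Since $\partial_i\sigma_i=0$,
\begin{align*}
\partial_i\delta\,(a\nabla y)_i&=\partial_i(\delta\sigma_i)+\partial_i\delta\,P_i,\\
\partial_i\delta\,\partial_jy-\partial_j\delta\,\partial_iy
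&=\partial_i(\delta\,\partial_jy)-\partial_j(\delta\,\partial_iy).
\end{align*}
By Step 2 and \eqref{eq:mult}, the right-hand sides have $[\,\cdot\,]_*$ at
most $CM$. For $\nu\in\R^3\setminus\{0\}$, the linear map
\[
X\mapsto\bigl(\nu_i(aX)_i,\ (\nu_iX_j-\nu_jX_i)_{i,j}\bigr)
\]
is injective. Indeed, a matrix in its kernel has the form $b\otimes\nu$, and
then $a[X,X]=b\cdot\nu_i(aX)_i=0$. The map thus has a left inverse $J(\nu,a)$
depending smoothly on $(\nu,a)$. The field $J(\nabla\delta,a)$ is a multiplier
of size $C$. Applying it to the two identities gives $[\nabla y]_*\leq CM$.
Hence $\|y\|_X\leq CM$.

\medskip\noindent
\emph{Step 4: removal of the finiteness assumption.}
Fix $\eps_0$ so small that the last term of $M$ can be absorbed. We have proved
\eqref{eq:linear} for constant $a$, and for general $a$ whenever
$\|y\|_X<\infty$. The fields $a^s:=(1-s)I+sa$, $0\leq s\leq1$, satisfy the
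hypotheses, and \eqref{eq:linear} holds for $a^0$. Suppose that it holds for
$a^s$ and all data. Starting from $y^0=0$, let $y^{k+1}\in\dot H^1(D)$ have
trace $h$ and solve
\[
\dv(a^s\nabla y^{k+1})=\dv\bigl(P+(a^s-a^{s'})\nabla y^k\bigr).
\]
The field $a^s-a^{s'}$ is a multiplier of size $C|s-s'|$. If $|s-s'|$ is below
a fixed constant, the differences $y^{k+1}-y^k$ decay geometrically both in $X$
and in $\dot H^1$. Their sum is the solution for $a^{s'}$, which therefore has
finite $X$ norm. Thus \eqref{eq:linear} holds for $a^{s'}$. Finitely many steps
reach $s=1$.
\end{proof}

\section{The boundary layer}

Let $\pi(z):=z/|z|$. For an $\Sph^2$-valued $H^1$ map $u$ and a bounded $H^1$
field $\psi$, write $\psi^u:=\psi-(\psi\cdot u)u$. The first variation of the
energy is
\[
\ell_u(\psi):=\frac{\mathrm d}{\mathrm d\tau}\Big|_{\tau=0}E(\pi(u+\tau\psi))
=\int\bigl\{A(u)[\nabla u,\nabla\psi^u]+W_z(u,\nabla u)\cdot\psi^u\bigr\}\dd x .
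\]
We call $u$ a \emph{weak solution} in an open set $G$ if $\ell_u(\psi)=0$ for
all $\psi\in C_c^\infty(G;\R^3)$. By approximation, the identity then holds for
$\psi\in H^1_0(G)\cap L^\infty$ when $u\in H^1(G)$. Writing the equation in an
analytic chart of $\Sph^2$, we see from \ref{F3} that continuous weak solutions
are real analytic.

\begin{proposition}[Existence of the layer]\label{prop:layer}
There is $\eps_1>0$ with the following property. Let $u\in H^1(T_1;\Sph^2)$
have trace $g$ on $\Delta_1$, and suppose that for some $\eps\leq\eps_1$
\begin{equation}\label{eq:smallosc}
\fint_\Delta|g-g_\Delta|^2\leq\eps^2\quad\text{for every disk }
\Delta\subset\Delta_1 .
\end{equation}
Then there is a weak solution $v\in H^1(T_{1/8};\Sph^2)\cap C^1(T_{1/8})$ with
trace $g$ on $\Delta_{1/8}$ such that
\[
t(x)|\nabla v(x)|+|v(x)-g_{(x)}|\leq C\eps\quad\text{in }T_{1/8}.
\]
\end{proposition}

\begin{proof}
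\emph{Step 1: extension of the datum and of the energy.}
Let $c:=g_{\Delta_1}$ and $h:=\chi(g-c)$, where
$\chi\in C_c^\infty(\Delta_{1/2})$ equals $1$ on $\Delta_{1/4}$. Then $h$ is
the trace of a cutoff of $u-c$, and $\|h\|_{\BMO}\leq C\eps$. To see the
latter, let $\Delta$ have radius $\rho\leq\frac18$ and meet $\Delta_{1/2}$.
Then $|g_\Delta-c|\leq C\eps\log(1/\rho)$, so the mean oscillation of $h$ on
$\Delta$ is at most $C\eps+C\eps\rho\log(1/\rho)$. On larger disks use
$\|h\|_{L^2}\leq C\eps$.

For $\frac12\leq|z|\leq\frac32$, set
\[
\mathbf a(z)[X,X]:=A(\pi(z))[D\pi(z)X,D\pi(z)X]+|X^{T}\pi(z)|^2 .
\]
For a map $z$ with values in this shell,
\begin{equation}\label{eq:split}
\tfrac12\mathbf a(z)[\nabla z,\nabla z]
=W\bigl(\pi(z),\nabla\pi(z)\bigr)+\tfrac12\bigl|\nabla|z|\bigr|^2 .
\end{equation}
Extend $\mathbf a$ to a smooth field of elliptic forms on $\R^3$, constant
outside a compact set. The Euler--Lagrange system for $z=c+y$ is
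\begin{equation}\label{eq:EL}
\dv\bigl(\mathbf a(c+y)\nabla y\bigr)=Q(y),\qquad
Q(y):=\tfrac12\mathbf a'(c+y)[\nabla y,\nabla y].
\end{equation}

\medskip\noindent
\emph{Step 2: the quadratic term.}
Suppose that $y\in\dot H^1(D)$ has trace $h$ and that $\|y\|_X\leq\mu\leq1$.
Define
\[
F(y)(x):=-\int_0^\infty Q(y)(x+se_3)\dd s,\qquad\text{so that}\qquad
Q(y)=\dv\bigl(F(y)\otimes e_3\bigr).
\]
We have $|Q(y)|\leq C\mu^2t^{-2}$ and
$[Q(y)]_{C^{1/2}(B^x)}\leq C\mu^2t(x)^{-5/2}$. Since
$B^x+se_3\subset B^{x+se_3}$, integration in $s$ gives
$[F(y)]_\infty\leq C\mu^2$. By Fubini's theorem,
\[
\int_{T_r}|F(y)|\leq\int_{\{x\in D:\,x'\in\Delta_r\}}\min\{t,r\}\,|Q(y)|
\leq Cr^2[\nabla y]_2^2+C\mu^2r^2 .
\]
Thus $\|F(y)\|_\Carl\leq C\mu^2$. This bounds $[F(y)]_*$, and also
$[F(y)]_2^2\leq\|tF(y)\|_\infty\|F(y)\|_\Carl$. Together with
\eqref{eq:hardy}, we obtain
\[
\|F(y)\|_Y\leq C\mu^2,\qquad\|F(y)\|_{L^2}\leq C\mu\|\nabla y\|_{L^2}.
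\]
If $\mu$ is small, \eqref{eq:Nosc} shows that $a=\mathbf a(c+y)$ satisfies the
hypotheses of Proposition~\ref{prop:linear}, with
$a_T=\mathbf a(c+h_\Delta)$ for the box $T$ with base $\Delta$.

\medskip\noindent
\emph{Step 3: iteration.}
Let $y_0\in\dot H^1(D)$ be the harmonic extension of $h$. Given $y_k$, let
$y_{k+1}\in\dot H^1(D)$ have trace $h$ and solve
\[
\dv\bigl(\mathbf a(c+y_k)\nabla y_{k+1}\bigr)=\dv\bigl(F(y_k)\otimes e_3\bigr).
\]
Proposition~\ref{prop:linear} gives $\|y_0\|_X\leq C_1\eps$. As long as
$\|y_k\|_X$ is small, it also gives
$\|y_{k+1}\|_X\leq C_1\eps+C\|y_k\|_X^2$. If $\eps_1$ is small, induction
yields $\|y_k\|_X\leq2C_1\eps$ for all $k$.

The differences $w_k:=y_k-y_{k-1}$ have zero trace, and
$t|Q(y_k)-Q(y_{k-1})|\leq C\eps(|\nabla w_k|+|w_k|/t)$. The energy estimate and
\eqref{eq:hardy} give
\[
\|\nabla w_{k+1}\|_{L^2}\leq C\bigl\||w_k||\nabla y_k|\bigr\|_{L^2}
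+C\|t(Q(y_k)-Q(y_{k-1}))\|_{L^2}\leq C\eps\|\nabla w_k\|_{L^2}.
\]
For small $\eps_1$, the sequence converges in $\dot H^1(D)$. By the bound on
$[\nabla y_k]_\infty$, it also converges in $C^1_\loc(D)$. The limit $y$ solves
\eqref{eq:EL}, has trace $h$, and satisfies
$t|\nabla y|+|y-h_{(x)}|\leq C\eps$.

\medskip\noindent
\emph{Step 4: projection.}
For $x\in T_{1/8}$ we have $c+h_{(x)}=g_{(x)}$. Since $|g|=1$,
\eqref{eq:smallosc} gives $1-|g_{(x)}|^2\leq\eps^2$; this familiar use of small
mean oscillation is as in~\cite{BN}. Hence $z:=c+y$ stays within $C\eps$ of
$\Sph^2$ in $T_{1/8}$, and $v:=\pi(z)$ has the stated trace and bounds. For
$\psi\in C_c^\infty(T_{1/8};\R^3)$, the variation $|z|\,\pi(v+\tau\psi)$ of $z$
leaves the modulus unchanged. By \eqref{eq:split} and \eqref{eq:EL},
$\ell_v(\psi)=0$.
\end{proof}

\section{Relative compactness and small-energy theory}

\subsection{Almost minimizers and relative energy}

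Fix $\gamma\in(0,1]$, and let $B$ be a ball.

\begin{definition}\label{def:almost}
A map $u\in H^1(D\cap B;\Sph^2)$ is a \emph{$\kappa$-minimizer} in $D\cap B$ if
\begin{equation}\label{eq:almost}
E(u;D\cap B')\leq E(\tilde u;D\cap B')
+\kappa r^\gamma\Bigl(r+\int_{D\cap B'}|\nabla(u-\tilde u)|^2\Bigr)
\end{equation}
for every ball $B'\subset B$ of radius $r$ and every $\Sph^2$-valued
$\tilde u\in u+H^1_0(D\cap B')$.

An \emph{$\eps$-layer} for $u$, with $0\leq\eps\leq1$, is a weak solution
$v\in H^1(D\cap B;\Sph^2)$ that has the same trace as $u$ on $\Gamma\cap B$ and
satisfies $t|\nabla v|\leq\eps$.

An \emph{entire minimizer} for $D$ is a map $u\in H^1_\loc(\R^3;\Sph^2)$ that
equals a constant $q$ outside $D$ and is a $0$-minimizer in $D\cap B_R$ for all
$R$.
\end{definition}

The rescaling $u(\rho\,\cdot)$ replaces $\kappa$ by $\kappa\rho^\gamma$ and
preserves $\eps$. A constant unit vector is a $0$-layer if it equals the trace
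of $u$, or if $B\subset D$. Functions with zero trace on $\Gamma$, such as
$w:=u-v$, are always extended by zero outside $D$.

Let $v$ be an $\eps$-layer. For any unit vector field $u=v+w$ of class $H^1$,
define the relative density
\[
R(w):=W(u,\nabla u)-W(v,\nabla v)-A(v)[\nabla v,\nabla u^v]
-W_z(v,\nabla v)\cdot u^v .
\]
If $u-\tilde u\in H^1_0(D\cap B')$, then $\ell_v(u-\tilde u)=0$. Hence, with
$\tilde w:=\tilde u-v$,
\begin{equation}\label{eq:relid}
E(u;D\cap B')-E(\tilde u;D\cap B')=\int_{D\cap B'}\bigl(R(w)-R(\tilde w)\bigr).
\end{equation}
The constraint gives $u^v=w+\frac12|w|^2v$. Expanding
\[
W(u,\nabla u)=W(u,\nabla w)+A(u)[\nabla v,\nabla w]+W(u,\nabla v)
\]
and using Taylor's formula for $A$ at $v$, we find
\begin{equation}\label{eq:relerr}
|R(w)-W(u,\nabla w)|\leq C\bigl(|\nabla v||w||\nabla w|+|\nabla v|^2|w|^2\bigr)
\leq C\eps\Bigl(|\nabla w|^2+\frac{|w|^2}{t^2}\Bigr).
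\end{equation}

\subsection{Projection and the density bound}

The next lemma is a relative form of the projection of Hardt, Kinderlehrer, and
Lin~\cite{HKL88}.

\begin{lemma}[Relative projection]\label{lem:proj}
Let $v$ be an $\eps$-layer, and let $f\in H^1(D\cap B;\R^3)$ have zero trace on
$\Gamma\cap B$. Suppose that $|v+f|\leq1$, with equality outside a measurable
set $G\subset D\cap B$. Then there is $\tilde f\in H^1(D\cap B;\R^3)$, with
zero trace on $\Gamma\cap B$, such that $|v+\tilde f|=1$,
$|\tilde f|\leq C|f|$, $\tilde f=f$ wherever $|v+f|=1$, and
\[
\int_G|\nabla\tilde f|^2\leq C\int_G\Bigl(|\nabla f|^2+\eps^2\frac{|f|^2}{t^2}\Bigr).
\]
\end{lemma}

\begin{proof}
For $|p|\leq\frac12$, let $\pi_p(z):=\pi(z-p)$ and
$\Pi_p:=(\pi_p|_{\Sph^2})^{-1}\circ\pi_p$. This map fixes $\Sph^2$ and
satisfies $|D\Pi_p(z)|\leq C/|z-p|$. Put $z:=v+f$. Treating the cases
$|f|\leq\frac14$ and $|f|>\frac14$ separately, we obtain
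\[
|\Pi_p(z)-v|\leq C|f|,\qquad|D\Pi_p(z)-D\Pi_p(v)|\leq\frac{C|f|}{|z-p|}.
\]
For almost every $p$ we have $|\nabla z|/|z-p|\in L^2$, and
$\tilde f:=\Pi_p(z)-v$ belongs to $H^1$. Since $\Pi_p(v)=v$,
\[
|\nabla\tilde f|=\bigl|D\Pi_p(z)\nabla f+(D\Pi_p(z)-D\Pi_p(v))\nabla v\bigr|
\leq\frac{C(|\nabla f|+|f||\nabla v|)}{|z-p|}.
\]
The integral of $|z-p|^{-2}$ over $|p|\leq\frac12$ is bounded uniformly in $z$.
Fubini's theorem therefore provides a suitable $p$. The trace of $\tilde f$
vanishes because $|\tilde f|\leq C|f|$.
\end{proof}

\begin{lemma}[Relative Caccioppoli inequality]\label{lem:cacc}
There is $\eps_2>0$ with the following property. Let $u$ be a
$\kappa$-minimizer in $D\cap B_{2r}(x)$ with an $\eps$-layer $v$, and suppose
that $\eps+\kappa r^\gamma\leq\eps_2$. Then $w=u-v$ satisfies
\[
\frac1r\int_{B_r(x)}|\nabla w|^2\leq\frac C{r^3}\int_{B_{2r}(x)}|w|^2
+C\kappa r^\gamma\leq C .
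\]
\end{lemma}

\begin{proof}
We may take $x=0$ and $r=1$. For $1\leq s<s'\leq2$, set
\[
I(s):=\int_{B_s}|\nabla w|^2,\qquad\sigma:=\frac{s+s'}2,\qquad
K:=\frac1{(s'-s)^2}\int_{B_2}|w|^2 .
\]
Hardy's inequality for a cutoff of $w$ gives
$\int_{D\cap B_\sigma}|w|^2/t^2\leq C(I(s')+K)$. Choose $0\leq\zeta\leq1$ with
$\zeta=0$ in $B_s$, $\zeta=1$ outside a compact subset of $B_\sigma$, and
$|\nabla\zeta|\leq C/(s'-s)$. Lemma~\ref{lem:proj}, applied to $f=\zeta w$,
produces a competitor $v+\tilde f$ in $D\cap B_\sigma$ with
$|\tilde f|\leq C|w|$ and
\[
\int_{B_\sigma}|\nabla\tilde f|^2\leq C\bigl(I(s')-I(s)\bigr)+C\eps^2I(s')+CK .
\]
From \eqref{eq:almost}, \eqref{eq:relid}, and \eqref{eq:relerr}, we deduce
\[
I(s)\leq C\bigl(I(s')-I(s)\bigr)+C(\eps+\kappa)I(s')+CK+C\kappa .
\]
Add $CI(s)$ to both sides. If $\eps_2$ is small, this gives
$I(s)\leq\vartheta I(s')+CK+C\kappa$ with a fixed $\vartheta<1$. The iteration
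lemma~\cite[Chapter~V, Lemma~3.1]{Giaquinta} proves the first inequality. The
second follows from $|w|\leq2$.
\end{proof}

\subsection{Strong compactness}

\begin{proposition}[Relative compactness]\label{prop:compact}
Let $D_j$ lie above $L$-Lipschitz functions $\varphi_j$ with $\varphi_j(0)=0$.
Let $u_j$ be $\kappa_j$-minimizers in $D_j\cap B_{R_j}$ with $\eps_j$-layers
$v_j$, where $R_j\to\infty$ and $\kappa_j+\eps_j\to0$. Along a subsequence,
$\varphi_j\to\varphi$ locally uniformly, $v_j$ converges to a constant $q$
locally uniformly in the limit domain $D$, and
\[
w_j:=u_j-v_j\to w\quad\text{strongly in }H^1_\loc(\R^3).
\]
The map $u:=q+w$ is an entire minimizer for $D$.
\end{proposition}

\begin{proof}
\emph{Weak compactness.}
The convergence of $\varphi_j$ and $v_j$ follows from the Arzel\`a--Ascoli
theorem and $t_j|\nabla v_j|\leq\eps_j$. By Lemma~\ref{lem:cacc}, we may assume
that $w_j\to w$ weakly in $H^1_\loc$, strongly in $L^2_\loc$, and almost
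everywhere, and that $|\nabla w_j|^2\dd x$ converges weakly to a Radon measure
$\mu$. Then $w=0$ outside $D$ and $|u|=1$. Setting $u_j:=q$ outside $D_j$, we
have $u_j\to u$ almost everywhere.

\medskip\noindent
\emph{Transfer of a competitor.}
Fix $s$ with $\mu(\partial B_s)=0$. Let $\tilde u=q+\tilde w$ be
$\Sph^2$-valued, with $\tilde w-w\in H^1_0(D\cap B_s)$. Choose
$\tau_j\downarrow0$ so slowly that the sets
$\{t\geq\tau_j\}\cap\overline{B_{s+2}}$ lie in $D_j$ and that $v_j-q\to0$
uniformly on them. The translate $\tilde w_j:=\tilde w(\cdot-\tau_je_3)$
vanishes where $t<\tau_j$. In $D_j\cap B_{s+2}$, define
$\hat w_j:=\pi(v_j+\tilde w_j)-v_j$. Then
\[
\nabla\hat w_j=D\pi(v_j+\tilde w_j)\nabla\tilde w_j
+\bigl(D\pi(v_j+\tilde w_j)-D\pi(v_j)\bigr)\nabla v_j .
\]
The first term converges to $\nabla\tilde w$ in $L^2$, because
$D\pi(q+\tilde w_j)\nabla\tilde w_j=\nabla\tilde w_j$. The second is bounded by
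$C\eps_j|\tilde w_j|/t_j$ and tends to zero in $L^2$ by Hardy's inequality.
Thus $\hat w_j\to\tilde w$ strongly in $H^1(B_{s+2})$.

\medskip\noindent
\emph{Gluing.}
Let $0<\sigma<1$ and $G_\sigma:=B_{s+\sigma}\setminus B_s$. Take a cutoff
$0\leq\zeta\leq1$, equal to $0$ in $B_s$ and to $1$ outside a compact subset of
$B_{s+\sigma}$. Apply Lemma~\ref{lem:proj} to
$f_j:=(1-\zeta)\hat w_j+\zeta w_j$. Since $\hat w_j-w_j\to0$ in
$L^2(G_\sigma)$,
\[
\limsup_{j\to\infty}\int_{G_\sigma}|\nabla\tilde f_j|^2
\leq C\mu(\overline{G_\sigma})+C\int_{G_\sigma}|\nabla w|^2,
\]
and the right-hand side tends to zero with $\sigma$. Compare $u_j$ with
$v_j+\tilde f_j$ in $D_j\cap B_{s+\sigma}$. The errors in \eqref{eq:almost} and
\eqref{eq:relerr} tend to zero, by the $H^1$ bounds and Hardy's inequality.
Letting $j\to\infty$ and then $\sigma\to0$, we obtain
\begin{equation}\label{eq:limsup}
\limsup_{j\to\infty}\int_{B_s}W(u_j,\nabla w_j)\leq E(\tilde u;B_s).
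\end{equation}

\medskip\noindent
\emph{Conclusion.}
Take $\tilde u=u$ in \eqref{eq:limsup}. Since $A(u_j)\nabla w\to A(u)\nabla w$
in $L^2(B_s)$, expanding the square gives
$\int_{B_s}W(u_j,\nabla w_j-\nabla w)\to0$. The convergence is therefore
strong, and the left-hand side of \eqref{eq:limsup} equals $E(u;B_s)$. As
$\tilde u$ is arbitrary and $s$ can be arbitrarily large, $u$ is an entire
minimizer.
\end{proof}

\subsection{Small-energy theory}

For a $\kappa$-minimizer $u$, set
\[
\Phi_u(x,r):=\frac1r\int_{D\cap B_r(x)}|\nabla u|^2+(\kappa r^\gamma)^{1/2}.
\]
The following proof is the blow-up argument of~\cite{HKL86}, with
Lemma~\ref{lem:decay} supplying the linear estimate at the boundary.

\begin{proposition}[Energy improvement]\label{prop:eps}
There are $\eps_3>0$ and $\theta\in(0,\frac14)$ with the following property.
Let $u$ be a $\kappa$-minimizer in $D\cap B_r(x)$. Suppose either that
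$B_r(x)\subset D$, or that $x\in\Gamma$ and $u$ has a constant trace $q$ on
$\Gamma\cap B_r(x)$. If $\Phi_u(x,r)\leq\eps_3$, then
\begin{equation}\label{eq:improve}
\Phi_u(x,\theta r)\leq\tfrac12\Phi_u(x,r).
\end{equation}
Moreover, $u$, extended by $q$ in the second case, is H\"older continuous in
$B_{r/4}(x)$, with oscillation at most $C\Phi_u(x,r)^{1/2}$.
\end{proposition}

\begin{proof}
Take $x=0$ and $r=1$, and let $\theta$ be small, with
$\theta^{\gamma/2}\leq\frac14$. If \eqref{eq:improve} fails for every $\eps_3$,
there are $\kappa_j$-minimizers $u_j$ in $D_j\cap B_1$, all in the same one of
the two cases, with
\[
\sigma_j^2:=\Phi_{u_j}(0,1)\to0,\qquad
\frac1\theta\int_{D_j\cap B_\theta}|\nabla u_j|^2>\frac{\sigma_j^2}4 .
\]
Note that $\kappa_j\leq\sigma_j^4$. In the boundary case let $q_j$ be the
constant trace. In the interior case let $q_j$ be a point of $\Sph^2$ nearest
to the mean $\bar u_j$ of $u_j$, so that $|u_j-q_j|\leq2|u_j-\bar u_j|$. By
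Poincar\'e's inequality, $y_j:=(u_j-q_j)/\sigma_j$ is bounded in $H^1(B_1)$ by
a constant independent of $\theta$. Along a subsequence, $q_j\to q$, the sets
$D_j\cap B_1$ converge to a set $D\cap B_1$, and $y_j\to y$ weakly in $H^1$ and
strongly in $L^2$. From $q_j\cdot y_j=-\frac12\sigma_j|y_j|^2$ we see that $y$
takes values in $T_q\Sph^2$. In the boundary case, $y$ vanishes outside $D$.

For $\psi\in C_c^\infty(D\cap B_1;T_q\Sph^2)$, let
$\tilde u_j:=\pi(u_j+\sigma_j\psi)$. Then $|\tilde u_j-u_j|\leq C\sigma_j$, and
$\sigma_j^{-1}\nabla\tilde u_j-\nabla y_j\to\nabla\psi$ in $L^2$. Dividing
\eqref{eq:almost} by $\sigma_j^2$ and passing to the limit gives
\[
\int\bigl\{A(q)[\nabla y,\nabla\psi]+W(q,\nabla\psi)\bigr\}\geq0 .
\]
Hence $y$ solves the constant-coefficient system given by the restriction of
$A(q)$ to $T_q\Sph^2$-valued maps.

Apply Lemma~\ref{lem:cacc} to $u_j$ in $B_{2\theta}$ with a constant layer. In
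the boundary case we use $q_j$. In the interior case we use a point of $\Sph^2$
nearest to the mean of $u_j$ over $B_{2\theta}$. In the limit,
\[
\frac14\leq\frac C{\theta^3}\int_{B_{2\theta}}|y-c|^2\leq C\theta^{2\beta},
\]
where $c=0$ in the boundary case and $c$ is the mean of $y$ over $B_{2\theta}$
otherwise. The last inequality comes from Lemma~\ref{lem:decay} or from the
interior gradient estimate. It is a contradiction when $\theta$ is small, and
this proves \eqref{eq:improve}.

Now decrease $\eps_3$ and let $x_1\in B_{1/4}$. In the interior case, iterate
\eqref{eq:improve} at $x_1$. In the boundary case, iterate first at a point of
$\Gamma$ nearest to $x_1$, down to the scale $\dist(x_1,\Gamma)$, and then at
$x_1$ if $x_1\in D$. For some $\beta'>0$ we obtain
\[
\frac1\rho\int_{D\cap B_\rho(x_1)}|\nabla u|^2\leq C\rho^{2\beta'}\Phi_u(0,1),
\qquad0<\rho\leq\tfrac12 .
\]
Morrey's lemma gives the last assertion.
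\end{proof}

\section{Large-scale rigidity and proof of the main theorem}

\subsection{A Rellich inequality for minimizers}

The one-sided variation in the next proof is the one used in~\cite{DFWW}.

\begin{proposition}[Square integrability of the conormal derivative]
\label{prop:rellich}
Let $u$ be an entire minimizer for $D$. There is $f\in L^2(\R^2;\R^3)$ such
that
\[
\ell_u(\psi)=\int_{\R^2}f\cdot\psi|_\Gamma\dd x'
\quad\text{for all }\psi\in C_c^\infty(\R^3;\R^3).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: opening a strip.}
Fix $\psi\in C_c^\infty(B_R;\R^3)$. Choose $\zeta\in C_c^\infty(B_{2R})$ with
$0\leq\zeta\leq1$, $\zeta=1$ on $B_R$, and $|\nabla\zeta|\leq C/R$. For small
$s>0$, put
\[
u_s(x):=u(x-s\zeta(x)e_3).
\]
Then $u_s=q$ outside $D$. In $B_R$ we have $u_s=u(\cdot-se_3)$, so $u_s=q$ on
the strip $\{0<t<s\}\cap B_R$. Lemma~\ref{lem:cacc}, with the layer $v=q$,
gives $E(u;B_{2R})\leq CR$. By a change of variables,
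\begin{equation}\label{eq:push}
E(u_s;B_{2R})\leq\Bigl(1+\frac{Cs}R\Bigr)E(u;B_{2R})\leq E(u;B_{2R})+Cs,
\end{equation}
where $C$ is independent of $R$.

\medskip\noindent
\emph{Step 2: an outer variation in the strip.}
Fix $\sigma\in\R$ and let $\psi_s:=\min\{t^+/s,1\}\,\psi$. For small $s$, the
map $\pi(u_s+\sigma s\psi_s)$ is a competitor for $u$ in $D\cap B_{2R}$. On
$\{t>s\}$, its energy exceeds that of $u_s$ by
\[
\sigma s\,\ell_u\bigl(\psi(\cdot+se_3)\bigr)+O(s^2)=\sigma s\,\ell_u(\psi)+o(s).
\]
On $\{0<t<s\}\cap B_R$, its energy is at most
\[
C\sigma^2s^2\int_{\{0<t<s\}}\Bigl(\frac{|\psi|^2}{s^2}+|\nabla\psi|^2\Bigr)
=C\sigma^2s\,\|\psi|_\Gamma\|_{L^2(\R^2)}^2+o(s).
\]
Use minimality and \eqref{eq:push}, divide by $s$, and let $s\to0$. This gives
\[
0\leq C+\sigma\ell_u(\psi)+C\sigma^2\|\psi|_\Gamma\|_{L^2(\R^2)}^2
\quad\text{for all }\sigma\in\R .
\]
Hence $|\ell_u(\psi)|\leq C\|\psi|_\Gamma\|_{L^2(\R^2)}$, with $C$ independent
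of $\psi$. The Riesz representation theorem provides $f$.
\end{proof}

\subsection{Liouville rigidity}

\begin{theorem}[Liouville theorem above a Lipschitz graph]\label{thm:liouville}
Every entire minimizer is constant.
\end{theorem}

\begin{proof}
\emph{Step 1: blow-down.}
Assume that $0\in\Gamma$, let $R_j\to\infty$, and set $u_j(x):=u(R_jx)$. The
domains $D/R_j$ lie above $L$-Lipschitz graphs. By
Proposition~\ref{prop:compact} with $v_j=q$, a subsequence converges strongly
in $H^1_\loc(\R^3)$ to an entire minimizer $U$ for a graph domain $D_\infty$.

Let $\psi\in C_c^\infty(\R^3;\R^3)$, and let $f$ be given by
Proposition~\ref{prop:rellich}. Scaling gives
$\ell_{u_j}(\psi)=R_j^{-1}\ell_u(\psi(\cdot/R_j))$. The trace of
$\psi(\cdot/R_j)$ on $\Gamma$ has $L^2$ norm at most $C_\psi R_j$. For every
$K>0$, therefore,
\[
|\ell_{u_j}(\psi)|\leq\frac{\|\psi\|_\infty}{R_j}\int_{\{|x'|<K\}}|f|
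+C_\psi\|f\|_{L^2(\{|x'|>K\})}.
\]
Let $j\to\infty$ and then $K\to\infty$. By strong convergence,
$\ell_U(\psi)=0$. Thus $U$ is a weak solution in all of $\R^3$.

\medskip\noindent
\emph{Step 2: analytic continuation.}
Let $\Sigma$ be the closed set of points near which $U$ is not H\"older
continuous. By Proposition~\ref{prop:eps}, every $x\in\Sigma$ satisfies
$\limsup_{r\to0}r^{-1}\int_{B_r(x)}|\nabla U|^2>0$. Since
$|\nabla U|^2\in L^1_\loc$, it follows that $\mathcal H^1(\Sigma)=0$;
see~\cite[Section~2.4.3]{EG}. Every planar projection of $\Sigma$ is then a
null set. Hence any two balls in $\R^3\setminus\Sigma$ are joined by a segment
that misses $\Sigma$, and $\R^3\setminus\Sigma$ is connected. On this set $U$
is real analytic by \ref{F3}, and $U=q$ outside $\overline{D_\infty}$.
Therefore $U\equiv q$.

\medskip\noindent
\emph{Step 3: return to the original map.}
Strong convergence now gives $\Phi_u(0,R_j)\to0$, with $\kappa=0$. For large
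$j$, Proposition~\ref{prop:eps} bounds the oscillation of $u$ in $B_{R_j/4}$ by
$C\Phi_u(0,R_j)^{1/2}$. Hence $u$ is constant.
\end{proof}

\subsection{Exclusion of singularities near the boundary}

The following local statement assumes no bound on the energy.

\begin{theorem}[Uniform local regularity]\label{thm:local}
For each $\eta>0$ there are $\eps,\theta>0$, depending only on $\eta$, $L$,
$\gamma$, and the Frank constants, with the following property. Suppose that
$0\in\Gamma$, that $u$ is an $\eps$-minimizer in $D\cap B_{4L}$, and that its
trace $g$ satisfies \eqref{eq:smallosc} in $\Delta_1(0)$. Then $u$ is locally
H\"older continuous in $T_\theta$, and
\[
|u(x)-g_{(x)}|\leq\eta\quad\text{for all }x\in T_\theta .
\]
\end{theorem}

\begin{proof}
Suppose that the statement fails for $\eps=\theta=1/j$, with domains $D_j$,
maps $u_j$, and traces $g_j$. Then there are points $x_j\in D_j$ tending to $0$
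such that either $u_j$ is not H\"older continuous near $x_j$, or
$|u_j(x_j)-(g_j)_{(x_j)}|>\eta$. For large $j$,
Proposition~\ref{prop:layer} gives a $(C/j)$-layer $v_j$ for $u_j$ in
$D_j\cap B_{1/(16L)}$, with
\begin{equation}\label{eq:vclose}
|v_j(x_j)-(g_j)_{(x_j)}|\leq C/j .
\end{equation}
Let $r_j:=t_j(x_j)$ and $\xi_j:=x_j-r_je_3\in\Gamma_j$, and set
\[
U_j(x):=u_j(\xi_j+r_jx),\qquad V_j(x):=v_j(\xi_j+r_jx).
\]
These maps satisfy the hypotheses of Proposition~\ref{prop:compact}, with
$R_j=1/(32Lr_j)$. By that proposition and Theorem~\ref{thm:liouville},
$U_j-V_j\to0$ strongly in $H^1_\loc(\R^3)$ along a subsequence.

The ball $B:=B_{1/(8L)}(e_3)$ lies in all the rescaled domains, and
$|\nabla V_j|\leq C/j$ on $B$. Hence $\Phi_{U_j}(e_3,\frac1{8L})\to0$. By
Proposition~\ref{prop:eps}, $U_j$ is H\"older continuous in $\frac14B$ for
large $j$, and its oscillation there tends to zero. The oscillation of $V_j$
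tends to zero as well, and $U_j-V_j\to0$ in $L^2(B)$. Thus
$U_j(e_3)-V_j(e_3)\to0$. Together with \eqref{eq:vclose}, this contradicts the
choice of $x_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\xi\in\partial\Omega$. After a translation and a simultaneous rotation of
domain and target, $\xi=0$ and $\Omega\cap B_{r_0}=D\cap B_{r_0}$. For
$4Lr\leq r_0$, the map $n(r\,\cdot)$ is a $0$-minimizer in $(D/r)\cap B_{4L}$.
Surface measure on $\Gamma$ is comparable to $\mathrm dx'$. Hence the rescaled
trace satisfies \eqref{eq:smallosc} with $\eps=C\omega_g(Cr)$.

To prove (1), take $\eps$ and $\theta$ from Theorem~\ref{thm:local} with
$\eta/2$ in place of $\eta$. Choose $r$, independently of $\xi$, so that
$C\omega_g(Cr)\leq\eps$. Then $n$ is locally H\"older continuous and
$|n(x)-g_{(x)}|\leq\eta/2$ in $\Omega\cap B_{\theta r/(2L)}(\xi)$. The means
$g_{(x)}$ and $g_x$ are taken over subsets of comparable measure of one surface
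ball of radius $Cd(x)$. They therefore differ by at most $C\omega_g(Cd(x))$.
This gives $|n(x)-g_x|\leq\eta$ in $\Omega_\rho$, with $\rho$ depending only on
the stated quantities. Being a continuous weak solution, $n$ is real analytic
there.

If $g$ is continuous at $\xi$, then for every $\eps>0$ the rescaled trace
satisfies \eqref{eq:smallosc} once $r$ is small. Moreover,
$g_{(x)}\to g(\xi)$ as $x\to\xi$. Since $\eta$ is arbitrary,
Theorem~\ref{thm:local} gives the first part of (2). The second part follows by
compactness of $\partial\Omega$.

For (3), let $r$ be small and put $x=\xi+re_3$. Then $r/(2L)\leq d(x)\leq r$.
The set $S:=\partial\Omega\cap B_{4Ld(x)}(x)$ contains
$\partial\Omega\cap B_r(\xi)$ and has comparable area. Since $|g|=|n(x)|=1$,
\[
\fint_{\partial\Omega\cap B_r(\xi)}|g-g_x|^2\leq C\fint_S|g-g_x|^2
=C(1-|g_x|^2)\leq2C|n(x)-g_x| .
\]
The right-hand side tends to zero with $r$, uniformly in $\xi$. Thus
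$g\in\VMO$.
\end{proof}

\subsection{Verification for the field-coupled energy}

\begin{proof}[Proof of Corollary~\ref{cor:fields}]
\emph{Step 1: almost minimality.}
Let $\tilde n\in\mathcal A_g$ be such that
$\psi:=n-\tilde n\in H^1_0(\Omega\cap B_r(x))$, where $r\leq1$. The terms
containing $\mathcal V$ differ by at most $Cr^3$. Integration by parts gives
\[
\Bigl|\int_\Omega(n\cdot\curl n-\tilde n\cdot\curl\tilde n)\Bigr|
=\Bigl|\int_\Omega(n+\tilde n)\cdot\curl\psi\Bigr|
\leq Cr^2+Cr\int_\Omega|\nabla\psi|^2 .
\]
Write $H(n):=\frac12\int_\Omega\mathsf e(n)\nabla\Psi_n\cdot\nabla\Psi_n$. The
potential $\Psi_n$ minimizes this quadratic form in $\Psi_0+H^1_0(\Omega)$.
Hence
\begin{equation}\label{eq:H}
H(n)-H(\tilde n)\leq\frac12\int_\Omega
\bigl(\mathsf e(n)-\mathsf e(\tilde n)\bigr)
\nabla\Psi_{\tilde n}\cdot\nabla\Psi_{\tilde n}
\leq C\int_{\Omega\cap B_r(x)}|\nabla\Psi_{\tilde n}|^2 .
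\end{equation}
The equation for $\Psi_{\tilde n}$ is scalar, with ellipticity bounds
independent of $\tilde n$. The global De Giorgi--Nash
estimate~\cite[Theorem~8.29]{GT} bounds $\Psi_{\tilde n}$ in
$C^{0,\gamma/2}(\overline\Omega)$ for some $\gamma\in(0,1]$, uniformly in
$\tilde n$. By Caccioppoli's inequality, the last integral in \eqref{eq:H} is
at most $Cr^{1+\gamma}$.

Thus $\mathcal E(n)\leq\mathcal E(\tilde n)$ implies \eqref{eq:almost}, with a
fixed $\kappa$, for all balls of radius at most $1$. The map
$n(\xi+r\,\cdot)$ is then a $\kappa r^\gamma$-minimizer. The proof of
Theorem~\ref{thm:main} applies once we also require $4Lr\leq1$ and
$\kappa r^\gamma\leq\eps$.

\medskip\noindent
\emph{Step 2: smooth data.}
By Step 1, $n$ and $\Psi_n$ are continuous on the closure of a boundary collar.
Let $n_\tau:=\pi(n+\tau\psi)$ with $\psi\in C_c^\infty(\Omega;\R^3)$. Then
$\Psi_{n_\tau}\to\Psi_n$ in $H^1$ as $\tau\to0$. Applying the first inequality
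of \eqref{eq:H} in both directions, we obtain
\[
\frac{\mathrm d}{\mathrm d\tau}\Big|_{\tau=0}H(n_\tau)
=\frac12\int_\Omega\bigl(D\mathsf e(n)\psi^n\bigr)\nabla\Psi_n\cdot\nabla\Psi_n .
\]
Near any point of the closed collar, write $n$ in a chart of $\Sph^2$, with
coordinate $y$. The Euler--Lagrange equation and the Maxwell equation form a
system for the continuous map $(y,\Psi_n)$. Its principal part is block
diagonal, symmetric, and positive definite. Its right-hand side is smooth and
bounded by $C(1+|\nabla y|^2+|\nabla\Psi_n|^2)$. By \ref{F3}, $n$ and $\Psi_n$
are smooth up to $\partial\Omega$ in a smaller collar.
\end{proof}

\end{document}
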